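\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[The SSEP with a Slow Membrane: a Short Proof]{A Short Proof of the Hydrodynamic Limit\\ for the SSEP with a Slow Membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the symmetric simple exclusion process (SSEP) on the discrete torus $\bb T^d_N$ when the bonds that cross the boundary of a region $\Lambda$ are slowed down to rate $\alpha N^{-\beta}$. A theorem of Franco and Tavares states that the density follows the heat equation, with no condition on $\p\Lambda$ if $\beta<1$, a Robin condition if $\beta=1$, and a Neumann condition if $\beta>1$. We give a short proof, for membranes of class $C^1$, in which one martingale and one summation by parts take the place of the entropy method and the replacement lemmas. For $\beta=1$ we also find the exact range of validity of the theorem: it holds if and only if the number of slow bonds has the expected asymptotics. We verify this under a mild geometric condition, satisfied by all analytic membranes, and we exhibit a $C^\infty$ membrane for which it fails.
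\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A hydrodynamic limit derives a partial differential equation from the random motion of many particles, see \cite{kl}. When the medium has a defect, one wants to know how strong the defect must be to appear in that equation, and which boundary condition it creates.

For the one-dimensional exclusion process with slow bonds of rate $N^{-\beta}$, Franco, Gon\c calves and Neumann \cite{fgn} found three regimes, separated by $\beta=1$. In higher dimensions, Franco, Neumann and Valle \cite{fnv} treated slow bonds along a closed surface, with rates of order $N^{-1}$ adjusted to the normal vector. Franco and Tavares \cite{ft} gave the same rate $\alpha N^{-\beta}$ to all bonds crossing a smooth surface $\p\Lambda$, and obtained the three regimes again. Their proof, the only one we know for this model, follows the entropy method. It consists of tightness, replacement lemmas, a variational energy estimate, an analysis of surface sums, and a uniqueness theorem based on Friedrichs extensions.

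For symmetric exclusion there is another known route. An idea of Nagy \cite{nagy}, developed by Faggionato \cite{f07,f10}, reduces the problem to the strong convergence of the semigroup of one random walk. Jara \cite{jara} gave a related criterion in terms of $\Gamma$-convergence. These criteria leave the analysis of the membrane to be done. Convergence of the walk was proved in dimension one in \cite{efs}, and used for a flat membrane in \cite{xz}. For curved membranes, Erhard, Franco, Pimenta and Schmid \cite{efps} recently proved an invariance principle by means of elliptic regularity and occupation time estimates. Their walk has weights adapted to the normal vector, and is not the one that arises here.

In this paper we prove the theorem of \cite{ft} directly. We start from Nagy's reduction, but then use only \emph{weak} convergence in $L^2$. The main point is Lemma~\ref{jump}. The discrete derivative of a lattice function has a part carried by the ordinary bonds and a part carried by the slow ones. The whole converges to the distributional derivative of the limit, and the first part converges to its derivative off the membrane. The second part must therefore converge to what remains, which is the jump across the membrane. This identifies the boundary terms without comparing any value near the membrane with a local average. The proof of convergence needs no discrete trace inequality, compact embedding, corrected test function or regularity theory.

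The other ingredients are borrowed. Identifying weak limits of discrete gradients by summation by parts is routine for finite volume schemes \cite{egh}. The splitting of a derivative into a regular part and a jump part comes from the theory of functions of bounded variation, and our treatment of signs in Subsection~\ref{s62} is an elementary case of the idea behind Reshetnyak's continuity theorem, see \cite{afp}. The uniqueness argument is classical, and appears in this context in \cite[Section 3.3]{jara}.

At $\beta=1$ the statement in \cite{ft} needs a correction. Its Robin coefficient presupposes an asymptotic formula for the number of slow bonds, condition \eqref{C} below, which is regarded there as a consequence of smoothness. We prove this formula under a mild geometric condition. We also show that it fails for a certain $C^\infty$ curve, and that the theorem is false whenever the formula fails. Thus we obtain the theorem for every membrane and every $\beta$ for which it is true.

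Section~\ref{s2} contains the definitions and results, and Section~\ref{s3} reduces the theorem to a deterministic statement. That statement is proved in Sections~\ref{s4} to~\ref{s7}. Appendix~\ref{app} is about condition \eqref{C}.

\section{Definitions and Results}\label{s2}

Let $\bb T^d=\bb R^d/\bb Z^d$ and $\bb T^d_N=\bb Z^d/N\bb Z^d$, and let $e_1,\ldots,e_d$ be the canonical basis. Fix $\alpha>0$, $\beta\in[0,\infty]$ and $T>0$. Let $\Lambda\subset\bb T^d$ be a closed region with $C^1$ boundary, lying locally on one side of $\p\Lambda$. It need not be connected. Denote by $\zeta=(\zeta_1,\ldots,\zeta_d)$ the exterior unit normal and by $dS$ the surface measure, and put
\[
U=\bb T^d\setminus\p\Lambda\,,\qquad \chi=\mathbf 1_{\Lambda^\complement}\,.
\]
A nearest-neighbor bond $\{x,y\}$ is \emph{slow} if $\chi(x/N)\neq\chi(y/N)$. Its rate $\xi^N_{x,y}$ is $\alpha N^{-\beta}$ if it is slow, with $N^{-\infty}=0$, and $1$ otherwise. The SSEP with a slow membrane is the Markov process $\eta_t$ on $\{0,1\}^{\bb T^d_N}$ that exchanges $\eta(x)$ and $\eta(y)$ at rate $N^2\xi^N_{x,y}$, for each bond $\{x,y\}$. We write $\bb P_{\mu_N}$ and $\bb E_{\mu_N}$ when $\eta_0$ has law $\mu_N$.

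The inner product and norm of $L^2(\bb T^d)$ are $\la\cdot,\cdot\ra$ and $\|\cdot\|$, and $\wto$ is weak convergence in this space. We identify a function on $\bb T^d_N$ with the step function that takes its value at $x$ on the cube $x/N+[0,1/N)^d$. For $H:\bb T^d\to\bb R$ we set $H_N(x)=H(x/N)$, so that
\[
\la\eta,H_N\ra=\frac1{N^d}\sum_{x\in\bb T^d_N}H(x/N)\,\eta(x)\,.
\]
The measures $\mu_N$ are \emph{associated} to a measurable profile $\rho_0:\bb T^d\to[0,1]$ if $\la\eta,H_N\ra\to\la\rho_0,H\ra$ in $\mu_N$-probability for every $H\in C(\bb T^d)$.

The space of test functions is
\[
\mc D_\beta=C^2(\bb T^d)\ \text{ if }\beta<1\,,\qquad
\mc D_\beta=\{h_0+h\chi:\ h_0,h\in C^2(\bb T^d)\}\ \text{ if }\beta\ge1\,.
\]
For $f$ in the Sobolev space $\mc H^1(U)$, let $\p_jf\in L^2(\bb T^d)$ be its weak derivatives \emph{in $U$}. Let $f^+$ and $f^-$ be its traces on $\p\Lambda$ from $\Lambda^\complement$ and from $\Lambda$, and let $[f]=f^+-f^-$. We use three standard facts about $C^1$ domains, see \cite[Chapter 5]{e}. The space $\mc D_1$ is dense in $\mc H^1(U)$. The traces are bounded, order preserving maps from $\mc H^1(U)$ to $L^2(dS)$. Finally, the Gauss--Green formula on the two sides gives
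\begin{equation}\label{gauss}
\la\p_jf,G\ra+\la f,\p_jG\ra=-\int_{\p\Lambda}G\,[f]\,\zeta_j\,dS\,,\qquad G\in C^1(\bb T^d)\,.
\end{equation}

\begin{definition}\label{def1}
For $\beta<1$, a \emph{weak solution} of $\p_t\rho=\Delta\rho$ on $\bb T^d$ with initial profile $\rho_0$ is a bounded function $\rho$ on $[0,T]\times\bb T^d$ such that
\begin{equation}\label{weak1}
\la\rho_t,H\ra-\la\rho_0,H\ra=\int_0^t\la\rho_s,\Delta H\ra\,ds\,,\qquad H\in\mc D_\beta,\ t\in[0,T]\,.
\end{equation}
\end{definition}

For $\beta\geq1$ the hydrodynamic equation is
\begin{equation}\label{pde}
\p_t\rho=\Delta\rho\ \text{ in }U\,,\qquad \p_\zeta\rho^+=\p_\zeta\rho^-=a\,[\rho]\ \text{ on }\p\Lambda\,,
\end{equation}
where $a=\alpha\sum_j|\zeta_j|$ if $\beta=1$ (Robin condition) and $a=0$ if $\beta>1$ (Neumann condition). Its bilinear form
\[
\E(f,g)=\sum_{j=1}^d\la\p_jf,\p_jg\ra+\int_{\p\Lambda}a\,[f]\,[g]\,dS
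\]
is symmetric, nonnegative and continuous on $\mc H^1(U)$.

\begin{definition}\label{def2}
For $\beta\ge1$, a \emph{weak solution} of \eqref{pde} with initial profile $\rho_0$ is a bounded function $\rho\in L^2([0,T];\mc H^1(U))$ such that
\begin{equation}\label{weak2}
\la\rho_t,H\ra-\la\rho_0,H\ra=-\int_0^t\E(\rho_s,H)\,ds\,,\qquad H\in\mc D_\beta,\ t\in[0,T]\,.
\end{equation}
\end{definition}

These are the notions of solution used in \cite{ft}, since by Green's formula
\[
-\E(f,H)=\la f,\Delta H\ra+\int_{\p\Lambda}\big(f^+\p_\zeta H^+-f^-\p_\zeta H^--a[f][H]\big)\,dS\,.
\]
(In Definition 2 of \cite{ft} the last term is printed with the opposite sign. The sign above is the one that corresponds to the boundary condition in \eqref{pde}.)

Let $p_N$ be the number of slow bonds divided by $N^{d-1}$. The counting condition mentioned in the introduction is
\begin{equation}\label{C}
\lim_{N\to\infty}p_N=p:=\int_{\p\Lambda}\sum_{j=1}^d|\zeta_j|\,dS\,.\tag{C}
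\end{equation}

\begin{theorem}\label{main}
Let $\beta\in[0,\infty]$, and if $\beta=1$ suppose that \eqref{C} holds. Let $\mu_N$ be associated to a measurable profile $\rho_0:\bb T^d\to[0,1]$. Then, for all $t\in[0,T]$, $\delta>0$ and $H\in C(\bb T^d)$,
\begin{equation}\label{limit}
\lim_{N\to\infty}\bb P_{\mu_N}\Big[\,\big|\la\eta_t,H_N\ra-\la\rho_t,H\ra\big|>\delta\,\Big]=0\,,
\end{equation}
where $\rho$ is the unique weak solution, with initial profile $\rho_0$, of
\begin{itemize}
\item the heat equation on $\bb T^d$, if $\beta\in[0,1)$;
\item equation \eqref{pde} with the Robin condition, if $\beta=1$;
\item equation \eqref{pde} with the Neumann condition, if $\beta\in(1,\infty]$.
\end{itemize}
\end{theorem}

The next result, proved in Appendix~\ref{app}, shows that \eqref{C} is a mild condition, and that it can be neither weakened nor removed.

\begin{proposition}\label{count}
Let $K_j=\overline{\{\zeta_j>0\}}\cap\overline{\{\zeta_j<0\}}\subset\p\Lambda$ be the set where $\zeta_j$ changes sign.
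\begin{enumerate}[\rm(a)]
\item If $K_1,\ldots,K_d$ have surface measure zero, then \eqref{C} holds.
\item Let $\beta=1$, $\eta_0=\chi_N$ and $\rho_0=\chi$. If \eqref{limit} holds for all $t$, $\delta$ and $H$, with $\rho$ a weak solution of \eqref{pde}, then \eqref{C} holds.
\item There is a region $\Lambda\subset\bb T^2$, $C^\infty$-diffeomorphic to a closed disc, for which \eqref{C} fails.
\end{enumerate}
\end{proposition}

Note that $K_j\subset\{\zeta_j=0\}$. Part (a) covers every real analytic membrane, since on each connected component $\zeta_j$ vanishes either identically or on a null set. It covers every $C^2$ membrane whose Gauss curvature is nonzero almost everywhere, since $\zeta$ is a local diffeomorphism at such points. By Fubini's theorem, it also covers almost every rotation of any $C^1$ region contained in a ball of radius less than $1/2$.

By (b) and (c), Theorem 2.1 of \cite{ft} is false at $\beta=1$ for some $C^\infty$ membranes. The step of \cite{ft} that fails for them is the count of slow bonds, made in Lemma 6.5 and in the paragraph before Remark 6.4.

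\section{Scaling Limit and Structure of the Proof}\label{s3}

From now on, $C$ denotes constants that depend neither on $N$ nor on time. A single particle has generator $L_Nf(x)=N^2\sum_{y\sim x}\xi^N_{x,y}\big(f(y)-f(x)\big)$. Its semigroup $P^N_t=e^{tL_N}$ is symmetric and preserves the bounds $0\le f\le1$. With $D_jf(x)=f(x+e_j)-f(x)$, its Dirichlet form is
\[
\E_N(f,g)=-\la f,L_Ng\ra=N^{2-d}\sum_{j=1}^d\sum_{x\in\bb T^d_N}\xi^N_{x,x+e_j}\,D_jf(x)\,D_jg(x)\,.
\]
We abbreviate $\E_N(f)=\E_N(f,f)$. Since $\frac d{dt}\|P^N_tf\|^2=-2\E_N(P^N_tf)$,
\begin{equation}\label{energy}
\int_0^\infty\E_N(P^N_tf)\,dt\le\tfrac12\|f\|^2\,.
\end{equation}

The only estimate we need on the particle system is the following one, from \cite{nagy,f07,f10}.

\begin{lemma}\label{mart}
For any $\mu_N$, $t\ge0$ and $g:\bb T^d_N\to\bb R$,
\[
\bb E_{\mu_N}\Big[\big(\la\eta_t,g\ra-\la P^N_t\eta_0,g\ra\big)^2\Big]\le\frac{\|g\|^2}{2N^d}\,.
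\]
\end{lemma}

\begin{proof}
Let $g_s=P^N_{t-s}g$. An exchange over $\{x,x+e_j\}$ changes $\la\eta,g_s\ra$ by $-N^{-d}D_j\eta(x)D_jg_s(x)$. Hence the generator of the process sends $\la\eta,g_s\ra$ to $\la\eta,L_Ng_s\ra=-\p_s\la\eta,g_s\ra$. By Dynkin's formula, $\la\eta_s,g_s\ra$ is a martingale on $[0,t]$. It goes from $\la P^N_t\eta_0,g\ra$ to $\la\eta_t,g\ra$. Since $|D_j\eta|\le1$, its predictable quadratic variation is at most $N^{-d}\int_0^t\E_N(g_s)\,ds$. Now apply \eqref{energy}.
\end{proof}

The rest of the proof is deterministic.

\begin{proposition}\label{det}
If $\beta=1$, assume \eqref{C}. Let $f_N:\bb T^d_N\to[0,1]$ satisfy $f_N\wto\rho_0$ along some sequence $N\to\infty$. Then there is a unique weak solution $\rho$ with initial profile $\rho_0$, and along the same sequence
\[
\rho^N_t:=P^N_tf_N\wto\rho_t\qquad\text{for all }t\in[0,T]\,.
\]
\end{proposition}

The proposition follows from three facts. Every subsequence of $\rho^N$ has a limit point (Lemma~\ref{compact}), every limit point is a weak solution (Proposition~\ref{char}), and there is at most one weak solution (Proposition~\ref{unique}).

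\begin{proof}[Proof of Theorem~\ref{main}]
Realize the initial configurations $\eta_0=\eta_0^N$ on one probability space. Every subsequence has a further subsequence along which, almost surely, $\la\eta^N_0,G_N\ra\to\la\rho_0,G\ra$ for all $G$ in a countable dense subset of $C(\bb T^d)$. Along it, almost surely, $\eta^N_0\wto\rho_0$, and so $\la P^N_t\eta^N_0,H_N\ra\to\la\rho_t,H\ra$ by Proposition~\ref{det}. The last convergence therefore holds in probability along the whole sequence. Lemma~\ref{mart} with $g=H_N$ gives \eqref{limit}.
\end{proof}

\begin{remark}
The convergence is uniform in time, so it also holds in path space, as in \cite[Proposition 3.1]{ft}. It suffices to check this for $H\in C^2(\bb T^d)$. Then $L_NH_N$ is $O(N)$ at the $O(N^{d-1})$ endpoints of slow bonds and $O(1)$ elsewhere, so it is bounded in $L^1$. Thus $\la\eta_t,H_N\ra$ is the sum of a $C$-Lipschitz function of $t$ and a martingale with quadratic variation $O(N^{-d})$. Doob's inequality, together with \eqref{limit} on a fine grid of times, gives the claim.
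\end{remark}

\section{Energy Estimates and Compactness}\label{s4}

We first separate the slow bonds from the others. Let $\sigma_j=D_j\chi_N$ and $\Gamma^j_N=\{x:\sigma_j(x)\ne0\}$. Thus $x\in\Gamma^j_N$ if and only if $\{x,x+e_j\}$ is slow, and then $\sigma_j(x)=\pm1$. Define
\[
\nabla^N_jf=N\,D_jf\;\mathbf 1_{\bb T^d_N\setminus\Gamma^j_N}\,,\qquad
I^j_N(f)=\frac1{N^{d-1}}\sum_{x\in\Gamma^j_N}f(x)\,.
\]
Every slow bond, rescaled by $1/N$, meets $\p\Lambda$, which is a finite union of Lipschitz graphs. Hence $p_N=\sum_jI^j_N(1)\le C$. The Dirichlet form splits as
\begin{equation}\label{split}
\begin{split}
\E_N(f,g)&=\sum_{j=1}^d\la\nabla^N_jf,\nabla^N_jg\ra+\mc M_N(f,g)\,,\\
\mc M_N(f,g)&=\alpha N^{1-\beta}\sum_{j=1}^dI^j_N(D_jf\,D_jg)\,.
\end{split}
\end{equation}

Let $H=h_0+h\chi\in\mc D_\beta$, where $h=0$ if $\beta<1$. The endpoints of a bond that is not slow lie on the same side of the membrane. So $H_N$ and $\nabla^N_jH_N$ are uniformly bounded, and they converge pointwise on $U$. Therefore
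\begin{equation}\label{test1}
H_N\to H\quad\text{and}\quad\nabla^N_jH_N\to\p_jH\quad\text{in }L^2(\bb T^d)\,.
\end{equation}
Moreover, uniformly on $\bb T^d_N$,
\begin{equation}\label{test2}
D_jH_N=\sigma_jh_N+O(1/N)\,.
\end{equation}
Thus $\mc M_N(H_N,H_N)$ is $O(N^{-1-\beta})$ if $\beta<1$, and $O(N^{1-\beta})$ if $\beta\ge1$. In particular,
\begin{equation}\label{test3}
\E_N(H_N)\le C\ \text{ for all }\beta\,,\qquad \mc M_N(H_N,H_N)\to0\ \text{ if }\beta\ne1\,.
\end{equation}

Now let $\rho^N_t$ be as in Proposition~\ref{det}. Since $\frac d{dt}\E_N(\rho^N_t)=-2\|L_N\rho^N_t\|^2\le0$, the bound \eqref{energy} and the Cauchy--Schwarz inequality give
\begin{equation}\label{pointwise}
\E_N(\rho^N_t)\le\frac1{2t}\,,\qquad|\E_N(\rho^N_t,H_N)|\le\frac C{\sqrt t}\,.
\end{equation}
The equation $\p_t\rho^N_t=L_N\rho^N_t$ yields
\begin{equation}\label{discrete}
\la\rho^N_t,H_N\ra-\la f_N,H_N\ra=-\int_0^t\E_N(\rho^N_s,H_N)\,ds\,.
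\end{equation}

\begin{lemma}\label{compact}
Every subsequence has a further subsequence along which $\rho^N_t$ converges weakly for all $t\in[0,T]$. The limits $\rho_t$ take values in $[0,1]$.
\end{lemma}

\begin{proof}
By \eqref{pointwise} and \eqref{discrete}, the uniformly bounded functions $t\mapsto\la\rho^N_t,H_N\ra$ are equicontinuous. Apply the Arzel\`a--Ascoli theorem and a diagonal argument to a countable set of smooth functions $H$ that is dense in $L^2(\bb T^d)$. The claim follows because $0\le\rho^N_t\le1$.
\end{proof}

\section{The Jump Lemma}\label{s5}

The next lemma takes the place of the replacement lemmas. It does not involve $\beta$.

\begin{lemma}\label{jump}
Let $g_N:\bb T^d_N\to\bb R$ satisfy $g_N\wto g$ and $\sup_N\|\nabla^N_jg_N\|<\infty$ for all $j$. Then $g\in\mc H^1(U)$, $\nabla^N_jg_N\wto\p_jg$, and
\begin{equation}\label{jumplimit}
\lim_{N\to\infty}I^j_N(G_N\,D_jg_N)=\int_{\p\Lambda}G\,[g]\,\zeta_j\,dS\,,\qquad G\in C^1(\bb T^d)\,.
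\end{equation}
\end{lemma}

\begin{proof}
Summing by parts over the whole torus,
\begin{equation}\label{parts}
\begin{split}
\la\nabla^N_jg_N,G_N\ra+I^j_N(G_N\,D_jg_N)&=\la ND_jg_N,G_N\ra\\
&=-\la g_N,ND_jG_N(\cdot-e_j)\ra\;\longrightarrow\;-\la g,\p_jG\ra\,.
\end{split}
\end{equation}
If $G$ has compact support in $U$, the term $I^j_N$ vanishes for large $N$. So every weak limit point of the bounded sequence $\nabla^N_jg_N$ is the $j$-th weak derivative of $g$ in $U$. This proves the first two claims. For general $G$, \eqref{parts} now shows that $I^j_N(G_ND_jg_N)$ tends to $-\la g,\p_jG\ra-\la\p_jg,G\ra$. By \eqref{gauss}, this is \eqref{jumplimit}.
\end{proof}

Since $\nabla^N_j\chi_N=0$ and $[\chi]=1$, the choice $g_N=\chi_N$ gives
\begin{equation}\label{signed}
\lim_{N\to\infty}I^j_N(\sigma_jG_N)=\int_{\p\Lambda}G\,\zeta_j\,dS\,,\qquad G\in C^1(\bb T^d)\,.
\end{equation}

\section{Characterization of limit points}\label{s6}

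\begin{proposition}\label{char}
Under the hypotheses of Proposition~\ref{det}, every limit $\rho$ given by Lemma~\ref{compact} is a weak solution.
\end{proposition}

The proof begins in the same way for all $\beta$. By \eqref{split} and \eqref{pointwise}, Lemma~\ref{jump} applies to $\rho^N_s$ for each $s>0$. So $\rho_s\in\mc H^1(U)$ and $\nabla^N_j\rho^N_s\wto\p_j\rho_s$. The maps $s\mapsto\rho_s$ and $s\mapsto\p_j\rho_s$ are measurable, being pointwise weak limits of continuous maps into a separable Hilbert space. Weak lower semicontinuity of the norm, Fatou's lemma and \eqref{energy} give $\sum_j\int_0^T\|\p_j\rho_s\|^2ds\le1/2$. Hence $\rho\in L^2([0,T];\mc H^1(U))$.

It remains to let $N\to\infty$ in \eqref{discrete}, for $H\in\mc D_\beta$. The left side tends to $\la\rho_t,H\ra-\la\rho_0,H\ra$. On the right side, \eqref{pointwise} allows dominated convergence, so it is enough to find the limit of the integrand. Fix $s>0$ and write $g_N=\rho^N_s$ and $g=\rho_s$. By \eqref{split}, \eqref{test1} and \eqref{pointwise},
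\begin{equation}\label{bulk}
\E_N(g_N,H_N)=\sum_{j=1}^d\la\p_jg,\p_jH\ra+\mc M_N(g_N,H_N)+o(1)\,,
\end{equation}
and $\mc M_N(g_N,g_N)\le1/(2s)$. By \eqref{test3} and the Cauchy--Schwarz inequality,
\begin{equation}\label{noncritical}
\mc M_N(g_N,H_N)\to0\qquad\text{if }\beta\ne1\,.
\end{equation}

\subsection{The case \texorpdfstring{$\beta\in[0,1)$}{beta<1}}
For $G\in C^1(\bb T^d)$,
\[
I^j_N(G_ND_jg_N)^2\le I^j_N(G_N^2)\,I^j_N\big((D_jg_N)^2\big)\le CN^{\beta-1}\mc M_N(g_N,g_N)\to0\,.
\]
Hence \eqref{parts} gives $\la\p_jg,G\ra=-\la g,\p_jG\ra$. Taking $G=\p_jH$ and using \eqref{bulk} and \eqref{noncritical}, we get $\E_N(g_N,H_N)\to-\la g,\Delta H\ra$. This proves \eqref{weak1}.

\subsection{The case \texorpdfstring{$\beta=1$}{beta=1}}\label{s62}
By \eqref{test2} and $|D_jg_N|\le1$,
\begin{equation}\label{critical}
\mc M_N(g_N,H_N)=\alpha\sum_{j=1}^dI^j_N(\sigma_jh_N\,D_jg_N)+O(1/N)\,.
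\end{equation}
To apply \eqref{jumplimit}, we replace the signs $\sigma_j$ by $C^1$ functions $\psi^j:\bb T^d\to[-1,1]$. On $\Gamma^j_N$ we have $|\sigma_j-\psi^j_N|=1-\sigma_j\psi^j_N$. So \eqref{C} and \eqref{signed} give
\begin{equation}\label{signs}
\lim_{N\to\infty}\sum_{j=1}^dI^j_N\big(|\sigma_j-\psi^j_N|\big)=\eps(\psi):=\sum_{j=1}^d\int_{\p\Lambda}\big(|\zeta_j|-\psi^j\zeta_j\big)\,dS\,.
\end{equation}
The number $\eps(\psi)$ can be made arbitrarily small. Indeed, if $z_j\in C^\infty(\bb T^d)$ is within $\kappa$ of $\zeta_j$ on $\p\Lambda$ and $\psi^j=z_j(z_j^2+\kappa^2)^{-1/2}$, then $0\le|\zeta_j|-\psi^j\zeta_j\le3\kappa$.

By \eqref{signs}, replacing $\sigma_j$ by $\psi^j_N$ changes \eqref{critical} by at most $\alpha\|h\|_\infty\eps(\psi)+o(1)$. By \eqref{jumplimit}, the resulting expression converges to
\[
\alpha\sum_{j=1}^d\int_{\p\Lambda}h\,[g]\,\psi^j\zeta_j\,dS\,.
\]
Since $[H]=h$ and $|[g]|\le1$, this differs from $\int_{\p\Lambda}a[g][H]\,dS$ by at most $\alpha\|h\|_\infty\eps(\psi)$. Letting $\eps(\psi)\to0$ and using \eqref{bulk}, we get $\E_N(g_N,H_N)\to\E(g,H)$. This proves \eqref{weak2}.

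\subsection{The case \texorpdfstring{$\beta\in(1,\infty]$}{beta>1}}
Here $a=0$, so \eqref{bulk} and \eqref{noncritical} already say that $\E_N(g_N,H_N)\to\E(g,H)$. This proves \eqref{weak2} and completes the proof of Proposition~\ref{char}.\qed

\section{Uniqueness of weak solutions}\label{s7}

\begin{proposition}\label{unique}
Two weak solutions with the same initial profile agree in $L^2(\bb T^d)$ at every time $t\in[0,T]$.
\end{proposition}

\begin{proof}
Let $w$ be their difference. If $\beta<1$, then by \eqref{weak1} its Fourier coefficients satisfy $\hat w_t(k)=-4\pi^2|k|^2\int_0^t\hat w_s(k)\,ds$, so they vanish.

If $\beta\ge1$, let $W_t=\int_0^tw_s\,ds\in\mc H^1(U)$. By \eqref{weak2} and density,
\begin{equation}\label{uniq}
\la w_t,H\ra+\E(W_t,H)=0\,,\qquad H\in\mc H^1(U),\ t\in[0,T]\,.
\end{equation}
For almost every $t$ we may take $H=w_t$. Integrating in $t$ and using the symmetry of $\E$,
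\[
0=\int_0^T\|w_t\|^2dt+\int_0^T\!\!\int_0^t\E(w_s,w_t)\,ds\,dt=\int_0^T\|w_t\|^2dt+\tfrac12\E(W_T,W_T)\,.
\]
Both terms are nonnegative, so $w_t=0$ for almost every $t$. Then $W\equiv0$, and \eqref{uniq} gives $w_t=0$ for every $t$.
\end{proof}

Proposition~\ref{det} and Theorem~\ref{main} are now proved.

\appendix
\section{Counting the slow bonds}\label{app}

We prove Proposition~\ref{count}. Parts (b) and (c) serve only to show that Theorem~\ref{main} is sharp.

\begin{proof}[Proof of \textup{(a)}]
Fix $j$, and let $\nu$ be a weak limit point of the bounded measures $N^{1-d}\sum_{x\in\Gamma^j_N}\delta_{x/N}$. It suffices to show that $\nu=|\zeta_j|\,dS$. The measure $\nu$ is carried by $\p\Lambda$. Since $\p\Lambda$ is a finite union of Lipschitz graphs, a ball of radius $r$ has $\nu$-measure at most $Cr^{d-1}$. So $\nu$ vanishes on sets of surface measure zero, and in particular on $K_j$.

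Near a point of $\p\Lambda\setminus K_j$ we have, say, $\zeta_j\ge0$; the case $\zeta_j\le0$ is symmetric. Take a small open box $Q$ around the point in which $\p\Lambda$ is a graph over a face of $Q$. There $\Lambda=\{\phi\le0\}$, where $\phi(u)=\pm u_k-\gamma(u)$ and $\gamma$ does not depend on $u_k$. The function $\p_j\phi$ does not depend on $u_k$ either, and on the graph it is a positive multiple of $\zeta_j$. Hence $\phi$ and $\chi$ are nondecreasing in $u_j$ on $Q$, and $\sigma_j=1$ on the slow bonds of direction $e_j$ inside $Q$. By \eqref{signed} with $G$ supported in $Q$, we get $\nu=\zeta_j\,dS=|\zeta_j|\,dS$ on $Q$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
For $\psi$ as in Subsection~\ref{s62}, \eqref{signed} gives $p_N\ge\sum_jI^j_N(\sigma_j\psi^j_N)\to p-\eps(\psi)$. So $\liminf p_N\ge p$ for every membrane. For the upper bound we compare the masses that cross the membrane in a short time.

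Let $\Gamma_N$ be the set of endpoints of slow bonds. We claim that there is $r_0>0$ such that, for $N\geq 1/r_0$, $0<r\le r_0$ and $v:\bb T^d_N\to\bb R$,
\begin{equation}\label{trace}
N^{1-d}\sum_{x\in\Gamma_N}v(x)^2\le C\big(r^{-1}\|v\|^2+r\,\E_N(v)\big)\,,
\end{equation}
with $C$ independent of $r$ and $v$. Write $\Lambda=\{\phi\le0\}$, where $\phi\in C^1(\bb T^d)$ and $\nabla\phi\ne0$ on $\{\phi=0\}$. By uniform continuity of $\nabla\phi$, there are $c>0$ and $r_0\in(0,1/4)$ with the following property. For $N\ge1/r_0$, each $x\in\Gamma_N$ has a direction $e\in\{\pm e_1,\ldots,\pm e_d\}$ such that, between $x/N$ and $x/N+r_0e$, we have $\p_e\phi\ge c$ if $x/N\notin\Lambda$, and $\p_e\phi\le-c$ if $x/N\in\Lambda$.

Let $\ell=\lfloor rN\rfloor$. The segment $x,x+e,\ldots,x+\ell e$ contains no slow bond. It contains at most $C$ sites of $\Gamma_N$, because $|\phi_N|\le C/N$ on $\Gamma_N$. Among the segments with a given direction through a given site, the one that starts farthest back contains the starting points of all the others. Hence each site lies in at most $C$ segments. By the Cauchy--Schwarz inequality,
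\[
v(x)^2\le\frac2{\ell+1}\sum_{i=0}^{\ell}v(x+ie)^2+2\ell\sum_{i=0}^{\ell-1}\big(v(x+(i+1)e)-v(x+ie)\big)^2\,.
\]
Summing over $x\in\Gamma_N$ proves \eqref{trace}.

Now let $v_s=\chi_N-P^N_s\chi_N$, and note that $\E_N(\chi_N)=\alpha p_N\le C$. Diagonalizing $L_N$ and using $(1-e^{-\lambda s})^2\le\min\{1,\lambda s\}$ for $\lambda\geq0$, we get $\|v_s\|^2\le Cs$ and $\E_N(v_s)\le C$. For $0<s\le r_0^2$, the Cauchy--Schwarz inequality and \eqref{trace} with $r=\sqrt s$ give
\[
|\E_N(v_s,\chi_N)|\le\alpha\sum_{j=1}^dI^j_N(|D_jv_s|)\le Cs^{1/4}\,.
\]
Therefore, for $0<t\le\min\{r_0^2,T\}$,
\[
\la v_t,\chi_N\ra=\int_0^t\E_N(\chi_N-v_s,\chi_N)\,ds\ge\alpha p_Nt-Ct^{5/4}\,.
\]
On the other hand, \eqref{limit} and Lemma~\ref{mart} imply $P^N_s\chi_N\wto\rho_s$ for all $s\in[0,T]$. In particular $0\le\rho_s\le1$, and \eqref{weak2} with $H=\chi$ gives
\[
\lim_{N\to\infty}\la v_t,\chi_N\ra=\la\chi-\rho_t,\chi\ra=\int_0^t\!\!\int_{\p\Lambda}a\,[\rho_s]\,dS\,ds\le\alpha pt\,.
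\]
Thus $\limsup p_N\le p+Ct^{1/4}$, and we let $t\to0$.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
For $l\ge2$, consider the $4^{l-1}$ open intervals of radius $16^{-l}$ centered at the odd multiples of $4^{-l}$ in $(0,1/2)$. Call them the intervals of generation $l$, and let $O\subset(0,1/2)$ be the union of all generations. Since $O$ is open, there is a $C^\infty$ function $\gamma:\bb T\to[0,1/2)$ with $\{\gamma>0\}=O$. Take a compact convex $C^\infty$ region in $(-\frac14,\frac34)\times(-\frac12,0]$ whose boundary contains $[0,\frac12]\times\{0\}$. Let $\Lambda$ be its image under the diffeomorphism $(u_1,u_2)\mapsto(u_1,u_2-\gamma(u_1))$ of $\bb T^2$. For $u_1\in[0,1/2]$, we have $(u_1,0)\in\Lambda$ if and only if $u_1\notin O$.

Let $N=4^k$ with $k\geq2$, and consider the integers $0<x<N/2$. If $x$ is odd, then $x/N\in O$. If $x$ is even, then $x/N$ lies in no interval of generation $l\ge k$, because it is an even multiple of $4^{-l}$. The generations $l<k$ contain at most
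\[
\sum_{l=2}^{k-1}4^{l-1}\big(2\cdot16^{-l}N+1\big)\le\frac N{24}+\frac N{12}=\frac N8
\]
points of $N^{-1}\bb Z$. So at least $N/8-1$ of the $N/4-1$ even values of $x$ satisfy $x/N\notin O$. For each of them, $\sigma_1(x,0)=1$ and $\sigma_1(x-1,0)=-1$.

For any $\psi$ as in Subsection~\ref{s62}, the values of $|\sigma_1-\psi^1_N|$ at these two sites add up to $2+O(1/N)$. Hence $\limsup_NI^1_N(|\sigma_1-\psi^1_N|)\ge1/4$. If \eqref{C} held, this would contradict \eqref{signs} for a choice of $\psi$ with $\eps(\psi)<1/4$.
\end{proof}

\end{document}
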